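\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ques}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\RF}{RF}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\lcm}{lcm}

\title{Slow Residual Finiteness Growth Forces Linearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a finitely generated residually finite group $G$, each non-trivial element is detected by a finite quotient. The residual finiteness growth $\RF_G(r)$ records how large these quotients must be for elements of word length at most $r$. It is polynomially bounded for linear groups, and every sufficiently fast function is close to the growth of some group.

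We show that at the slow end the growth determines the structure of the group. If $\RF_G(r)=O(r^\alpha)$ with $\alpha<3/2$, then a finite index subgroup of $G$ embeds in the product of a torsion-free metabelian group and a torsion-free nilpotent group. In particular, $G$ is linear over $\C$. For solvable groups the same holds for all $\alpha<2$, and this bound is optimal. As an application, for all but countably many $\alpha\in(1,3/2)$ there is no group with residual finiteness growth $r^{\alpha+o(1)}$.
\end{abstract}

\section{Introduction}

Let $G$ be a finitely generated residually finite group with word norm $\norm{\cdot}$. For $g\neq 1$, write $D_G(g)$ for the least order of a finite quotient in which $g$ survives. Bou-Rabee \cite{BR} introduced the residual finiteness growth
$$\RF_G(r)=\max\{D_G(g)\mid 1\neq g\in G,\ \norm{g}\leq r\}.$$
We measure it by the exponent
$$\rho(G)=\limsup_{r\to\infty}\frac{\log \RF_G(r)}{\log r}\in[0,\infty],$$
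which does not depend on the generating set. Virtually nilpotent groups have exponent $0$. For a non-abelian free group the exponent is at most $3$ by \cite{BR} and at least $3/2$ by Bradford and Thom \cite{BT}.

Bou-Rabee and McReynolds proved that every finitely generated linear group has finite exponent \cite{BM2}. They obtained results in the converse direction for restricted classes of groups and of finite quotients \cite{BM3}. They also showed that a linear group with polylogarithmic growth is virtually nilpotent \cite{BM1}. A finite exponent does not imply linearity, see Example \ref{ex_lamp}, but one can ask whether a small exponent does.

\begin{ques}\label{Q1}
For which $\alpha$ is every group with $\rho(G)<\alpha$ linear?
\end{ques}

This is tied to the problem of deciding which functions occur as $\RF_G$. Bou-Rabee and Seward \cite{BS} showed that $\RF_G$ can be arbitrarily large. Bradford \cite{Bra} showed that every non-decreasing function above a fixed, slightly superexponential one is close to $\RF_G$ for some $G$. Since linear growth is attained up to lower order terms (Example \ref{ex_wreath}), it is natural to ask whether this flexibility reaches all the way down to it.

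\begin{ques}\label{Q2}
Is every real number $\alpha\geq 1$ the exponent of some group?
\end{ques}

In this paper we answer Question \ref{Q2} in the negative. We answer Question \ref{Q1} completely for solvable groups, and for arbitrary groups we show that the critical value lies between $3/2$ and $2$. All of this follows from one structure theorem.

\begin{thm}\label{thm_main}
Let $G$ be a finitely generated residually finite group. Assume that either
\begin{enumerate}
\item $\rho(G)<3/2$, or
\item $\rho(G)<2$ and $G$ satisfies a non-trivial law, for example because it is solvable.
\end{enumerate}
Then a finite index subgroup of $G$ embeds in $M\times P$, where $M$ is metabelian, $P$ is nilpotent, and both are finitely generated and torsion-free. In particular, $G$ is linear over $\C$.
\end{thm}

The bound $2$ is optimal, since there is a metabelian group of exponent $2$ that is not linear over any field.

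\begin{thm}\label{thm_spectrum}
Up to isomorphism there are only countably many groups with $\rho(G)<3/2$, and only countably many solvable groups with $\rho(G)<2$. Hence, for all but countably many $\alpha\in(1,3/2)$, no group satisfies $\RF_G(r)=r^{\alpha+o(1)}$. For solvable groups this holds on the interval $(1,2)$.
\end{thm}

The proof constructs short elements that vanish in all small quotients, and reads their triviality as relations in $G$. Several of its tools are borrowed. Iterated commutators serve as least common multiples, as in \cite{BM1}. The separate treatment of solvable and semisimple quotients follows the work on short laws \cite{Thom,BT}. Polynomials with small coefficients and prescribed zeros come from a pigeonhole argument that goes back to Bloch and P\'olya \cite{BP}, and Lemma \ref{lem_module} is a form of the Milnor--Wolf argument \cite{Mil,Wolf}. The exponent $2$ comes from an estimate for eigenvalues on the chief factors of finite solvable groups, Proposition \ref{prop_eigen}.

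The paper is organized as follows. Section \ref{sec_normal} extends the bound on $\RF_G$ from elements to certain normal subgroups. Section \ref{sec_reduction} reduces Theorem \ref{thm_main} to solvable groups, and it is the only part that uses the classification of finite simple groups. Section \ref{sec_eigen} contains the eigenvalue estimate and Section \ref{sec_solvable} proves the main result. Sections \ref{sec_applic} and \ref{sec_open} give applications, examples and open questions.

\section{Residual finiteness growth and normal subgroups}\label{sec_normal}

Throughout, $G$ is finitely generated and residually finite, with $\rho(G)<\infty$. We fix a finite symmetric generating set and write $B(r)$ for the ball of radius $r$. The normal closure of $g$ is $\ncl{g}$, and a bar denotes the image in the finite quotient under discussion. If $K\leq G$ is finitely generated, then $\rho(K)\leq\rho(G)$, as one sees by restricting quotient maps.

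A finite group is \emph{monolithic} if it has a unique minimal normal subgroup, its socle. An element that survives in a finite group $Q$ also survives in a monolithic quotient of $Q$: divide by a normal subgroup that is maximal among those avoiding the element.

\begin{df}
A \emph{commutator tree} $T$ is a finite rooted binary tree whose leaves are labelled by elements of $G$. It defines a normal subgroup $K(T)$ recursively. A leaf with label $g$ gives $\ncl{g}$, and a tree with branches $T_1,T_2$ gives $[K(T_1),K(T_2)]$. A normal subgroup is of \emph{finite type} if it is a product of finitely many subgroups $K(T)$.
\end{df}

Normal closures of finite sets are of finite type, and so is the commutator of two subgroups of finite type. In particular this applies to the terms of the derived series of $G$.

\begin{lemma}\label{lem_chain}
Let $Y$ be a subset of a finite quotient of $G$. Suppose that every chain of subgroups in the normal closure of $Y$ has at most $\ell$ strict inclusions. Then this normal closure is generated by the elements $\bar s y\bar s^{-1}$ with $y\in Y$ and $s\in B(\ell)$.
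\end{lemma}
\begin{proof}
Let $Y_j$ be generated by these conjugates with $s\in B(j)$. Then $Y_j=Y_{j+1}$ for some $j\leq\ell$. This subgroup is normalized by the generators of $G$, so it is normal.
\end{proof}

\begin{prop}\label{prop_tree}
For every $\beta>\rho(G)$ there is a constant $C$ with the following property. If $T$ has depth at most $d$ and labels in $B(L)$ with $L\geq1$, and if $K(T)\neq1$, then $K(T)$ has non-trivial image in a quotient of order at most $C(4^dL)^\beta$.
\end{prop}
\begin{proof}
For $\ell\geq1$ we define finite sets $X_\ell(T)\subset K(T)$. A leaf with label $g$ gives $\{g\}$, and a tree with branches $T_1,T_2$ gives
$$X_\ell(T)=\{[x,sys^{-1}]\mid x\in X_\ell(T_1),\ y\in X_\ell(T_2),\ s\in B(\ell)\}.$$
One step replaces a length bound $L'$ by $4L'+4\ell$, so $X_\ell(T)\subset B(4^d(L+2\ell))$.

We claim that in a quotient of order at most $2^\ell$, the image of $K(T)$ is the normal closure of the image of $X_\ell(T)$. Assume this for the two branches, and divide by the normal closure of the image of $X_\ell(T)$. By Lemma \ref{lem_chain}, every element of $X_\ell(T_1)$ now centralizes the image of $K(T_2)$. The centralizer of a normal subgroup is normal, so the image of $K(T_1)$ centralizes it too. The claim follows by induction.

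Let $N$ be the least order of a quotient in which $K(T)$ has non-trivial image, and put $\ell=\lceil\log_2N\rceil$. By the claim there is a non-trivial $x\in X_\ell(T)$. Fix $\alpha$ with $\rho(G)<\alpha<\beta$. Since $x\in K(T)$, we get
$$N\leq D_G(x)\leq C_1\bigl(3\cdot4^dL\lceil\log_2N\rceil\bigr)^\alpha$$
with $C_1$ depending only on $G$ and $\alpha$. This gives the bound.
\end{proof}

The exponent can increase when we pass to a quotient group. The next statement gives a class of quotients for which it does not.

\begin{cor}\label{cor_central}
Let $X\lhd G$ be of finite type and let $\beta>\rho(G)$. There is a constant $C$ such that for each $g\notin C_G(X)$ there is a monolithic quotient of order at most $C\norm{g}^\beta$ in which $\bar g$ does not centralize $\bar X$. In particular, $G/C_G(X)$ is residually finite with exponent at most $\rho(G)$.
\end{cor}
\begin{proof}
Write $X=K(T_1)\cdots K(T_m)$. For some $i$ we have $[\ncl{g},K(T_i)]\neq1$. This subgroup comes from a tree of bounded depth, so Proposition \ref{prop_tree} gives a quotient $Q$ of the required order with $[\bar g,\bar x]\neq1$ for some $x\in X$. We may take $Q$ monolithic. Finally, $Q/C_Q(\bar X)$ is a quotient of $G/C_G(X)$ in which $g$ survives.
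\end{proof}

\section{Reduction to solvable groups}\label{sec_reduction}

The goal of this section is the following statement.

\begin{thm}\label{thm_solvable}
If $\rho(G)<3/2$, or if $\rho(G)<\infty$ and $G$ satisfies a non-trivial law, then $G$ is virtually solvable.
\end{thm}

We use the following known results.
\begin{enumerate}
\item[(A)] A solvable group of order at most $N$ has derived length $O(\log\log N)$ \cite{Gla}.
\item[(B)] There is a non-trivial word $w_N$ in two letters, of length at most $N^{2/3+o(1)}$, that is a law in every group of order at most $N$ \cite{BT}.
\item[(C)] For every $\epsilon>0$ there is $c>0$ with the following property. A finite group $Q$ with a Cayley graph of diameter $\gamma\geq|Q|^\epsilon$ has a subgroup of index at most $1/c$ with a cyclic quotient of order at least $c\gamma$ \cite{BrT}.
\item[(D)] A non-trivial law holds in only finitely many non-abelian finite simple groups (\cite{Jon} together with the classification).
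\item[(E)] A finitely generated residually finite group of finite exponent is finite \cite{HH,Zel}. Here `exponent' has its usual meaning, a law $x^m=1$.
\item[(F)] A non-abelian finite simple group $S$ satisfies $|\Out(S)|=O(\log|S|)$, by the classification. Elements of $\Sym(k)$ have order $e^{o(k)}$ by Landau's theorem, and $\lcm(1,\dots,k)=e^{O(k)}$ by Chebyshev's estimate.
\end{enumerate}

\begin{df}
A monolithic group $Q$ is of \emph{non-abelian type} if its socle is non-abelian. The socle is then $S^k$ with $S$ simple and $k\leq\log_2|Q|$, and $Q$ embeds in $\Aut(S)\wr\Sym(k)$.
\end{df}

\begin{lemma}\label{lem_diam}
For each $\epsilon>0$, the groups $Q$ of non-abelian type that have a Cayley graph of diameter at least $|Q|^\epsilon$ have bounded order.
\end{lemma}
\begin{proof}
Take the subgroup given by (C). If $|Q|$ is large, its normal core is non-trivial, so it contains the socle $S^k$. The socle is perfect and thus vanishes in the cyclic quotient. So $Q/S^k$ has an element of order at least $c|Q|^\epsilon$. But $Q/S^k$ embeds in $\Out(S)\wr\Sym(k)$, whose elements have order at most $|Q|^{o(1)}$ by (F).
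\end{proof}

\begin{lemma}\label{lem_nonabelian}
There is a constant $b\geq1$ such that the following holds for all large $L$. Let $X\subset B(L)$ with $1\leq|X|\leq L$, and suppose that $\bigcap_{x\in X}\ncl{x}$ is not solvable. Then all elements of $X$ survive in one quotient of non-abelian type and of order at most $L^b$.
\end{lemma}
\begin{proof}
Put $j=\lceil\log_2L\rceil$ and take a tree $T$ of depth at most $j$ whose labels are the elements of $X$. The subgroup $K=K(T)$ lies in the intersection and contains its $j$-th derived subgroup, so $K$ is not solvable. Hence $K^{(j)}\neq1$, and $K^{(j)}$ comes from a tree of depth at most $2j$. By Proposition \ref{prop_tree} it has non-trivial image in a quotient $Q$ of order at most $L^b$, for a suitable constant $b$.

For large $L$, statement (A) shows that $\bar K$ is not solvable. So some non-abelian chief factor $M$ of $Q$ lies inside $\bar K$. The group $Q/C_Q(M)$ is of non-abelian type. Every $x\in X$ survives in it, because $\ncl{x}$ contains $K$.
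\end{proof}

Let $R$ be the set of elements of $G$ with solvable normal closure. It is a normal subgroup, and it vanishes in every quotient of non-abelian type. By Lemma \ref{lem_nonabelian} it is exactly the intersection of the kernels of these quotients. So $G/R$ is residually finite. We now show that a short identity on a large ball of $G/R$ holds everywhere.

\begin{lemma}\label{lem_law}
For every $c\geq1$ there is $L_0$ with the following property. Let $L\geq L_0$ be an integer and let $w$ be a word in two letters of length at most $L^c$. If $w(g,h)\in R$ for all $g,h\in B(L)$, then $w$ is a law in $G/R$.
\end{lemma}
\begin{proof}
Otherwise, let $L_1>L$ be the least integer such that $w(g,h)\notin R$ for some $g,h\in B(L_1)$. This element has length at most $L_1^{c+1}$. By Lemma \ref{lem_nonabelian} it survives in a quotient $Q$ of non-abelian type with $|Q|\leq L_1^{b(c+1)}$. The word $w$ vanishes on the image of $B(L_1-1)$, so this image is not all of $Q$. Hence $Q$ has diameter at least $L_1\geq|Q|^{1/(b(c+1))}$, and also $|Q|\geq L_1$. For large $L_0$ this contradicts Lemma \ref{lem_diam}.
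\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_solvable}]
We first show that $G/R$ satisfies a non-trivial law when $\rho(G)<3/2$. Choose $\alpha>\rho(G)$ and $\epsilon>0$ with $\alpha(2/3+2\epsilon)<1$. Let $N$ be large and $L=\lfloor N^\epsilon\rfloor$. For $g,h\in B(L)$, the element $w_N(g,h)$ from (B) has length at most $N^{2/3+2\epsilon}$ and vanishes in all quotients of order at most $N$. It is therefore trivial. Since $w_N$ has length at most $L^{2/\epsilon}$, Lemma \ref{lem_law} shows that it is a law in $G/R$.

So under either hypothesis $G/R$ satisfies a non-trivial law. By (D), only finitely many simple groups $S$ occur in the socles of the quotients of non-abelian type. Let $a$ be a common multiple of the numbers $|\Aut(S)|$. For a large integer $L$ put
$$k=\lfloor 2b\log_2L\rfloor,\qquad E=\{a\cdot\operatorname{ord}(\sigma)\mid\sigma\in\Sym(k)\},\qquad m=a\cdot\lcm(1,\dots,k).$$
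By (F) we have $\max E\leq L$ and $m\leq L^c$, with $c$ independent of $L$. In a quotient of non-abelian type and of order at most $L^{2b}$, each element is killed by some power $e\in E$.

Take $u\in B(L)$ and $X=\{u^e\mid e\in E\}\subset B(L^2)$. By the last remark and Lemma \ref{lem_nonabelian}, the intersection of the subgroups $\ncl{u^e}$ is solvable. It contains $u^m$, so $u^m\in R$. Lemma \ref{lem_law} now shows that $x^m=1$ is a law in $G/R$, and $G/R$ is finite by (E). Thus $R$ is finitely generated. It is then a product of finitely many solvable normal subgroups, so it is solvable.
\end{proof}

\section{Eigenvalues in finite solvable groups}\label{sec_eigen}

Fix $\eta\in(0,1/4)$, and let $Q$ be a solvable group of order at most $N$. A chief factor $M$ of $Q$ is a vector space over some field $\F_p$. Each $u\in Q$ acts on it by conjugation, with eigenvalues in $\overline{\F}_p^{\,*}$.

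\begin{df}
An eigenvalue in characteristic $p$ of multiplicative order $k$ is \emph{large} if
$$kp>N^{1/2+\eta}\qquad\text{and}\qquad k>\log_2N.$$
\end{df}

We show that large eigenvalues occur only in very special groups, and that all other eigenvalues are removed by one polynomial of degree close to $\sqrt N$.

\subsection{Large eigenvalues}

\begin{prop}\label{prop_eigen}
Let $Q$ be solvable and monolithic with $|Q|\leq N$. Let $F$ be its Fitting subgroup and $Z$ the centre of $F$.
\begin{enumerate}
\item No large eigenvalue occurs on a chief factor of $Q/F$, or on a chief factor of $Q$ inside $F'$.
\item If a large eigenvalue occurs, in characteristic $p$ say, then $p>N^\eta$ and $F$ is a $p$-group with $|F|\leq p^{1/\eta}$. Moreover, $Q/F$ has an abelian subgroup of index at most a constant $J=J(\eta)$.
\item If $u$ has a large eigenvalue on a chief factor of $Q/Z$, then $F/Z$ is a chief factor and $F'=Z$ has order $p$. Moreover, $u$ acts on $Z$ with order greater than $N^{2\eta}/2$.
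\end{enumerate}
\end{prop}
\begin{proof}
Since $Q$ is monolithic, $F$ is an $\ell$-group for some prime $\ell$. The group $Q/F$ acts faithfully on the Frattini quotient $W$ of $F$ \cite[Lemma 1.2.5]{HH}. By the Jordan--H\"older theorem for groups with operators, we may locate a chief factor in any chief series we like.

Let $u$ have a large eigenvalue $\lambda$ of order $k$ on $M=U/V$. Put $d=[\F_p(\lambda):\F_p]$, so that $k<p^d\leq|M|$. The subgroup $UF$ centralizes $M$, so $k\,|UF|\leq N$. This gives $k^2<N$ and hence $p>N^\eta$. It also gives
\begin{equation}\label{eq_size}
|UF|\leq N/k<kp^2N^{-2\eta}.
\end{equation}

(1) Suppose that $F\leq V$. Then $|UF|\geq|M|\,|F|>k|F|$, so $|F|<p^2$. Note that $p$ divides $|\GL(W)|$. If $\ell=p$, then $|W|=p$, which is impossible. So $\ell\neq p$. Let $n$ be the order of $\ell$ modulo $p$. Since $\ell^{2n}>p^2>|W|$, we have $n\leq\dim W<2n$. The $p$-part of $|\GL(W)|$ is therefore that of $\ell^n-1$. Hence every $p$-subgroup of $\GL(W)$ is conjugate to a subgroup of $\F_{\ell^n}^*$, acting by multiplication on one summand $\F_{\ell^n}$ and trivially on a complement.

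Let $\langle x\rangle$ be a Sylow $p$-subgroup of $U/F$. It maps onto $M$. By the Frattini argument, $u$ acts on $M$ like an element normalizing $\langle x\rangle$. Conjugate matrices have the same eigenvalues, so this element sends $x$ to some $x^{\ell^i}$. Thus $k\leq n\leq\log_2N$, a contradiction.

Next suppose that $U\leq F'$. Then $F$ is a non-abelian $p$-group, so $|F/F'|\geq p^2$. This gives $|F|\geq p^2|M|>kp^2$, contrary to \eqref{eq_size}.

(2) By (1) we may take $M$ inside $F$. So $\ell=p$ and $|F|\leq N<p^{1/\eta}$. Now $Q/F$ is a solvable linear group of degree at most $1/\eta$. By Mal'cev's theorem \cite[Theorem 3.6]{Weh} it has a triangularizable normal subgroup whose index is bounded in terms of $\eta$. This subgroup is abelian, because $Q/F$ has no non-trivial normal $p$-subgroup.

(3) By (1) we may take $Z\leq V<U\leq F$. Then \eqref{eq_size} gives
$$p^{d+1}\leq|M|\,|Z|\leq|F|<p^{d+2}.$$
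Hence $|Z|=p$ and $M=F/Z$ has dimension $d$. It follows that $F'=Z$, and the commutator is a non-degenerate alternating form $M\times M\to Z$. The element $u$ multiplies this form by the scalar $\mu$ by which it acts on $Z$.

The eigenvalues of $u$ on $M$ are the $d$ distinct conjugates $\lambda^{p^i}$. After extending scalars, the eigenline of $\lambda$ pairs non-trivially with another eigenline. So $\lambda^{1+p^i}=\mu$ for some $i\leq d-1$, and $k\leq2p^{d-1}\operatorname{ord}(\mu)$. Inserting this and $|F|=p^{d+1}$ in \eqref{eq_size} gives $\operatorname{ord}(\mu)>N^{2\eta}/2$.
\end{proof}

\subsection{A polynomial for the remaining eigenvalues}

Call a polynomial \emph{ternary} if it is non-zero and its coefficients lie in $\{-1,0,1\}$. We write abelian normal subgroups additively when we apply polynomials to them.

\begin{lemma}\label{lem_poly}
For all large $N$ there is a ternary polynomial $f_N$ of degree at most $N^{1/2+2\eta}$ with the following property. Let $Q$ be solvable with $|Q|\leq N$, and let $V$ be an abelian normal subgroup of a quotient of $Q$. If $u\in Q$ has no large eigenvalue on the chief factors inside $V$, then $f_N(u)V=0$.
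\end{lemma}
\begin{proof}
Let $E$ consist of the positive integers $k\leq\log_2N$, together with those $k$ that divide $p^d-1$ for some prime power $p^d\leq N$ with $kp\leq N^{1/2+\eta}$. An eigenvalue that is not large has its order in $E$. An integer below $N$ has at most $N^{o(1)}$ divisors, and each prime $p$ has at most $\log_2N$ powers below $N$. Therefore
$$\Sigma:=\sum_{k\in E}k\leq(\log_2N)^2+N^{o(1)}\sum_{p\leq N}\frac{N^{1/2+\eta}}{p}=N^{1/2+\eta+o(1)}.$$

Put $s=\lceil\log_2N\rceil$ and $D=\lfloor N^{1/2+2\eta}\rfloor$. To a polynomial $\sum_{i<D}a_it^i$ with $a_i\in\{0,1\}$ we attach the integers
$$\sum_{i\equiv n\ (\mathrm{mod}\ k)}a_i\,i^j\qquad(k\in E,\ 0\leq n<k,\ 0\leq j<s).$$
They lie between $0$ and $D^s$. For large $N$ we have $(D^s+1)^{s\Sigma}<2^D$, so two of these polynomials give the same integers. Let $f_N$ be their difference. It vanishes to order at least $s$ at every $k$-th root of unity with $k\in E$. So it is divisible in $\Z[t]$ by $\prod_{k\in E}\Phi_k^s$, where $\Phi_k$ is the $k$-th cyclotomic polynomial.

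As a $\Z[u]$-module, $V$ has a composition series of length at most $s$. Each factor is killed by some $\Phi_k(u)$ with $k\in E$. The product of these polynomials kills $V$ and divides $f_N$.
\end{proof}

\section{The solvable case}\label{sec_solvable}

From now on $G$ is solvable with $\rho(G)<2$, except in the final proof. We first turn the polynomials $f_N$ into relations in $G$. We then show by induction that $G$ is abelian-by-(virtually nilpotent), and finally we split it into two factors.

\subsection{Relations from polynomials}

Fix $\beta\in(\rho(G),2)$ and $\eta\in(0,1/4)$ with $\beta(1/2+2\eta)<1$. Write $f_N=\sum_{i=0}^Da_it^i$. For $u,g\in G$ put
$$x_N(u,g)=g^{a_0}u\,g^{a_1}u\cdots u\,g^{a_D}u^{-D}.$$
In an abelian normal section containing $g$, this element is $f_N(u)g$.

\begin{lemma}\label{lem_test}
Fix $u,g\in G$ and a subgroup $X\lhd G$ of finite type. For large $N$ the following holds.
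\begin{enumerate}
\item If $x_N(u,g)$ vanishes in every monolithic quotient of order at most $N$, then it is trivial.
\item If $x_N(u,g)$ centralizes $\bar X$ in every such quotient, then it centralizes $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
The element has length $O(N^{1/2+2\eta})$, and the $\beta$-th power of this length is $o(N)$. Now use the definition of $\rho(G)$ for (1) and Corollary \ref{cor_central} for (2).
\end{proof}

A group \emph{acts nilpotently} on a module if some power of its augmentation ideal kills the module.

\begin{lemma}\label{lem_module}
Let $\Gamma$ be finitely generated and virtually nilpotent, and let $A$ be a finitely generated $\Z\Gamma$-module. Suppose that for all $u\in\Gamma$ and $a\in A$ there is a ternary polynomial $f$ with $f(u)a=0$. Then $A$ is a finitely generated abelian group, and a finite index subgroup of $\Gamma$ acts nilpotently on it. In particular, every extension of $A$ by $\Gamma$ with this action is virtually nilpotent.
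\end{lemma}
\begin{proof}
The first and last non-zero coefficients of a ternary polynomial are units. So each $\Z[u^{\pm1}]a$ is a finitely generated abelian group. The group $\Gamma$ is a product of finitely many cyclic subgroups. Applying them in turn to a finite generating set of the module shows that $A$ is a finitely generated abelian group.

The roots of a ternary polynomial have absolute value less than $2$. So this holds for the eigenvalues of all powers of any $u\in\Gamma$ on $A\otimes\C$, and these eigenvalues have absolute value at most $1$. Let $T$ be the torsion subgroup of $A$, and let $\Gamma_0$ be the finite index subgroup acting trivially on $T$ and on $A/(T+3A)$. For an eigenvalue $\lambda$ of an element of $\Gamma_0$, the algebraic integer $(\lambda-1)/3$ has all its conjugates in the open unit disc. Hence $\lambda=1$, and $\Gamma_0$ acts nilpotently by Kolchin's theorem.
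\end{proof}

We will use without comment that finitely generated virtually nilpotent groups are finitely presented. So if $G/K$ is virtually nilpotent, then $K$ is the normal closure of a finite set.

\subsection{Reduction to abelian-by-(virtually nilpotent) groups}

\begin{prop}\label{prop_step}
Let $X\lhd G$ be either abelian and of finite type, or nilpotent of class at most two and the normal closure of a finite set. If $G/C_G(X)$ is abelian-by-(virtually nilpotent), then it is virtually nilpotent.
\end{prop}
\begin{proof}
In a monolithic quotient we use the notation $F$ and $Z$ of Proposition \ref{prop_eigen}. Since $X$ is nilpotent, we always have $\bar X\leq F$. Call a finite quotient \emph{exceptional} if $\bar X$ is a $p$-group with $|\bar X|\leq p^{1/\eta}$ and $|\bar X'|=p$.

\emph{Step 1. There is an integer $m$ such that, in every exceptional quotient, all elements act on $\bar X'$ with order dividing $m$.}

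If $X$ is abelian there are no exceptional quotients. So let $X$ be the normal closure of a finite set $Y$. Take $z\in X'$ and $u\in G$. In a monolithic quotient of order at most $N$, the subgroup $\bar X'$ is abelian and lies in $F'$. By Proposition \ref{prop_eigen}(1) and Lemmas \ref{lem_poly} and \ref{lem_test}, we get $f_N(u)z=0$ for large $N$. As this holds for all $z$ and $u$, Lemma \ref{lem_module} applies to the $\langle u\rangle$-module generated by $z$. It gives positive integers $m,c$, depending on $u$ and $z$, with
\begin{equation}\label{eq_unip}
(u^m-1)^cz=0.
\end{equation}

Let $Y_1$ be the set of conjugates of elements of $Y$ by elements of $B(\lceil1/\eta\rceil)$, and let $Y_2\subset X'$ be the finite set of commutators of pairs from $Y_1$. Choose $m$ and $c$ such that \eqref{eq_unip} holds for all $z\in Y_2$ and all generators $u$ of $G$. In an exceptional quotient, $Y_1$ generates $\bar X$ by Lemma \ref{lem_chain}. So some $z\in Y_2$ generates $\bar X'$. The action on $\bar X'$ is a homomorphism $\mu\colon G\to\F_p^*$, and \eqref{eq_unip} gives $\mu(u)^m=1$ for the generators. Hence $\mu^m$ is trivial.

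\emph{Step 2. For large $N$, and $Q$ a monolithic quotient of order at most $N$, no large eigenvalue occurs on a chief factor of $Q/C_Q(\bar X)$.}

Suppose that $u$ has such an eigenvalue. Since $Z\leq C_Q(\bar X)$, Proposition \ref{prop_eigen}(3) applies, and $F/Z$ is a chief factor. If $\bar X\leq Z$, then $F\leq C_Q(\bar X)$, contrary to Proposition \ref{prop_eigen}(1). So $\bar XZ=F$. As $Z$ has order $p$, it is the socle of $Q$, and therefore $\bar X=F$. By Proposition \ref{prop_eigen}(2) and (3), the quotient is exceptional and $u$ acts on $\bar X'=Z$ with order greater than $N^{2\eta}/2$. This contradicts Step 1 once $N^{2\eta}\geq2m$.

\emph{Step 3.} Let $A/C_G(X)$ be an abelian normal subgroup of $G/C_G(X)$ with $G/A$ virtually nilpotent. Take $a\in A$, $u\in G$ and $N$ large. In a monolithic quotient $Q$ of order at most $N$, the image of $A$ in $Q/C_Q(\bar X)$ is abelian. By Step 2 and Lemma \ref{lem_poly} it is killed by $f_N(u)$. So $x_N(u,a)$ centralizes $\bar X$, and it centralizes $X$ by Lemma \ref{lem_test}. The $G/A$-module $A/C_G(X)$ thus satisfies the hypothesis of Lemma \ref{lem_module}, which ends the proof.
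\end{proof}

\begin{thm}\label{thm_abn}
A solvable group $G$ with $\rho(G)<2$ is abelian-by-(virtually nilpotent).
\end{thm}
\begin{proof}
We use induction on the derived length, the abelian case being clear. Let $X$ be the last non-trivial term of the derived series. It is abelian and of finite type. Put $K=C_G(X)$. The group $G/K$ has smaller derived length, and it is residually finite with exponent less than $2$ by Corollary \ref{cor_central}. By induction and Proposition \ref{prop_step}, it is virtually nilpotent. In particular $K$ is of finite type.

Since $X\leq C_G(K)$, the induction hypothesis applies to $G/C_G(K)$ as well. So there is $A\lhd G$ with $A'\leq C_G(K)$ and $G/A$ virtually nilpotent. Put $Y=A\cap K$. Then $G/Y$ is virtually nilpotent and $[Y',Y]=1$. The image of $Y$ in $G/C_G(Y)$ is abelian, with virtually nilpotent quotient. Proposition \ref{prop_step} applied to $Y$ shows that $G/C_G(Y)$ is virtually nilpotent. Hence the centre $Y\cap C_G(Y)$ of $Y$ is an abelian normal subgroup of $G$ with virtually nilpotent quotient.
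\end{proof}

\subsection{Proof of the Main Result}

\begin{proof}[Proof of Theorem \ref{thm_main}]
By Theorem \ref{thm_solvable} we may pass to a finite index subgroup and assume that $G$ is solvable with $\rho(G)<2$. Theorem \ref{thm_abn} gives an abelian normal subgroup $A$ with $G/A$ virtually nilpotent. It is a Noetherian $\Z[G/A]$-module by Hall's theorem \cite{Hall}.

\emph{The torsion subgroup $T$ of $A$ is finite.} Let $a\in A$ satisfy $na=0$ with $n\geq1$, and let $u\in G$. In any finite quotient, the chief factors inside the image of $\ncl{a}$ have characteristic dividing $n$. If $N^\eta>n$, they carry no large eigenvalue in a monolithic quotient of order at most $N$, by Proposition \ref{prop_eigen}(2). Lemmas \ref{lem_poly} and \ref{lem_test} give $f_N(u)a=0$ for large $N$. By Lemma \ref{lem_module}, $T$ is a finitely generated abelian group and hence finite.

\emph{Most of $A$ is centralized by a derived subgroup.} Let $H$ be the intersection of all subgroups of $G$ of index at most $J$, with $J$ as in Proposition \ref{prop_eigen}(2). It is normal of finite index, so $H'$ is of finite type. Put $A_0=C_A(H')$. We claim that $G/A_0$ is virtually nilpotent.

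Take $a\in A$, $u\in G$, a large $N$ and a monolithic quotient $Q$ of order at most $N$. If no large eigenvalue occurs in $Q$, then $f_N(u)a$ vanishes in $Q$. Otherwise the image of $H$ in $Q/F$ is abelian, so $\bar H'\leq F$. No large eigenvalue occurs inside $\bar AZ/Z$. Indeed, Proposition \ref{prop_eigen}(3) would then give $\bar AZ=F$ with $F$ non-abelian, whereas $\bar AZ$ is abelian. So $f_N(u)a$ maps into $Z$. In both cases it centralizes $\bar H'$, and Lemma \ref{lem_test} gives $f_N(u)a\in A_0$. The claim follows from Lemma \ref{lem_module}, applied to $A/A_0$.

\emph{The two factors.} As $G$ is residually finite, there is a finite index subgroup $G_1\leq H$ that meets $T$ trivially and has nilpotent image in $G/A_0$. Put $A_1=G_1\cap A_0$ and $K=G_1'$. Then $A_1$ is torsion-free and $G_1/A_1$ is nilpotent. Moreover, $A_1$ is a finitely generated module over the commutative Noetherian ring $\Z[G_1/K]$. Let $I$ be the augmentation ideal of this ring.

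The subgroup $K\cap A_1$ is central in $K$, so $K$ is nilpotent. For $i\geq2$, the lower central factor $\gamma_i(K)/\gamma_{i+1}(K)$ is a $G_1$-equivariant quotient of the $i$-th tensor power of $K/K'(K\cap A_1)$. This last group is a section of $G_1/A_1$, so $G_1$ acts nilpotently on it and on its tensor powers. It follows that a power of $I$ kills $A_1\cap K'$. By the Artin--Rees lemma there is $j$ such that $A_2=I^jA_1$ meets $K'=G_1''$ trivially. We obtain an embedding
$$G_1\hookrightarrow G_1/G_1''\times G_1/A_2.$$
The second factor is finitely generated nilpotent, so it is virtually torsion-free. The first is metabelian. It is also virtually torsion-free, being an extension of the torsion-free group $A_2$ by a finitely generated nilpotent group. Take torsion-free finite index subgroups $M$ and $P$ of the two factors. The preimage of $M\times P$ is the required subgroup of $G$.

Finitely generated torsion-free metabelian groups are linear over $\C$ by Remeslennikov's theorem \cite{Rem}, and so are finitely generated nilpotent groups \cite{Weh}. Inducing a faithful representation from a finite index subgroup shows that $G$ is linear over $\C$.
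\end{proof}

\section{Applications and examples}\label{sec_applic}

\begin{proof}[Proof of Theorem \ref{thm_spectrum}]
By Theorem \ref{thm_main}, each of these groups is a finitely generated subgroup of $\GL(n,\mathbb K)$ for some $n$ and some finitely generated field $\mathbb K$. There are countably many such fields up to isomorphism, and each is countable. So there are countably many groups, and they give countably many exponents.
\end{proof}

The first example shows that the bound $2$ cannot be raised. Its upper bound is known, see \cite{BCT}, and we recall the short argument.

\begin{ex}\label{ex_lamp}
Consider $\Z/p\wr\Z=\F_p[t^{\pm1}]\rtimes\Z$. An element of length at most $r$ outside the base group survives in a cyclic quotient of order $r+1$. A non-trivial element of the base group is a Laurent polynomial with at most $2r$ non-zero roots. So it does not vanish at some $\xi\in\F_q^*$, where $q=O(r)$ is a power of $p$. It then survives in a quotient contained in $\F_q\rtimes\F_q^*$, and the exponent is at most $2$.

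The metabelian group $\Z/6\wr\Z$ embeds in $(\Z/2\wr\Z)\times(\Z/3\wr\Z)$, so its exponent is at most $2$ as well. It contains infinite elementary abelian $p$-groups for $p=2$ and $p=3$, so it is not linear over any field. By Theorem \ref{thm_main} its exponent is exactly $2$.
\end{ex}

The second example shows that the metabelian factor in Theorem \ref{thm_main} is needed.

\begin{ex}\label{ex_wreath}
We have $\rho(\Z\wr\Z)=1$. For the lower bound, let $a$ generate the base group as a $\Z[t^{\pm1}]$-module. In a quotient of order at most $N$, an eigenvalue of order $k$ has $k^2<N$. The pigeonhole argument of Lemma \ref{lem_poly}, with $E=\{1,\dots,\lfloor\sqrt N\rfloor\}$, gives a ternary $f$ of degree $N^{1+o(1)}$ such that $f(t)a\neq0$ vanishes in all these quotients.

For the upper bound it suffices to treat a non-zero $h\in\Z[t^{\pm1}]$ of word length at most $r$. It has at most $2r$ non-zero roots, and the absolute values of its coefficients sum to at most $r$. Put $K=\sqrt r\log^2r$. For large $r$ and each $j\leq\log^2r$, the Siegel--Walfisz theorem gives at least $K/\log r$ integers $k\in(K,2K]$ with $jk+1$ prime. Hence at least $K/(2\log r)$ values of $k$ give two such primes $p_1,p_2$. The degrees of the corresponding $\Phi_k$ add up to more than $2r$. So for one of these $k$ we have $h(\zeta)\neq0$, where $\zeta$ is a primitive $k$-th root of unity.

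All conjugates of $h(\zeta)$ have absolute value at most $r<p_1p_2$. Thus $h(\zeta)\notin p\Z[\zeta]$ for some $p\in\{p_1,p_2\}$. Since $p$ splits completely in $\Z[\zeta]$, there is $\xi\in\F_p^*$ of order $k$ with $h(\xi)\neq0$. So $h$ survives in $\F_p\rtimes\langle\xi\rangle$, which has order $r^{1+o(1)}$.
\end{ex}

\section{Open questions}\label{sec_open}

For arbitrary groups, the critical value in Question \ref{Q1} remains undetermined between $3/2$ and $2$. The number $3/2$ entered our proof only through the length of the laws in (B), so shorter laws would immediately improve Theorem \ref{thm_main}.

\begin{ques}
Is every group with $\rho(G)<2$ linear?
\end{ques}

Theorem \ref{thm_spectrum} shows that almost no number in $(1,3/2)$ is an exponent, but it does not identify the exceptions. By Theorem \ref{thm_main}, a group with such an exponent is virtually a subgroup of the product of a metabelian and a nilpotent group.

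\begin{ques}
Is there any group with $1<\rho(G)<3/2$?
\end{ques}

\end{document}
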